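\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vl}{\vec{\ell}}

\begin{document}
\title{Determinantal weight systems and odd Jacobi diagrams with three colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every loop order, weight systems on Jacobi diagrams with commuting coloured legs. They are given by determinants, and together they detect exactly the 3-edge-connected skeleta. In odd loop orders they detect diagrams with an odd number of legs, including one with seven loops and only three colours. The corresponding question for one colour, the odd Vassiliev conjecture, is not settled here.
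\end{abstract}

\maketitle

\section{Introduction}

Jacobi diagrams are graphs with trivalent and univalent vertices, taken modulo the AS and IHX relations. They describe the rational Vassiliev invariants of knots \cite{BN}. Although the relations are short, it is hard to decide whether a given diagram survives them.

The odd Vassiliev conjecture says that every diagram with an odd number of legs is zero. If it holds, rational Vassiliev invariants see no difference between a knot and its reverse, and then they also fail to separate some prime unoriented knots \cite{Kup1}. Moskovich and Ohtsuki \cite{MO} proved the conjecture for three loops, and Kuperberg \cite{Kup2} for four. For two colours of legs that do not commute, odd diagrams can be non-zero by the work of Duzhin and Karev \cite{DK}.

Kuperberg's argument takes place in larger spaces $\cP_{g,\vl}$. Here $g$ is the loop order, there are $\ell_i$ legs of colour $i$, and all legs commute. One of its steps removes diagrams whose skeleton has a bridge. This suggests two questions. Which skeleta can be traded for skeleta with a bridge or a 2-edge cut? And with how few commuting colours can an odd diagram survive? We answer the first question when the colours are unrestricted, and give a new example for the second.

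Let $\cN_{g,\vl}\subset\cP_{g,\vl}$ be spanned by the diagrams whose skeleton is not 3-edge-connected. Call a sequence of integers $\mu=(\mu_1,\dots,\mu_r)$ \emph{admissible} for $g$ if
\[
g\geq\mu_1>\dots>\mu_r>0,\qquad \mu_1+\dots+\mu_r=3g-3 .
\]
It determines the partition $\lambda=\lambda(\mu)=(\lambda_1,\dots,\lambda_g)$ of $6g-6$ with Frobenius coordinates $(\mu_1,\dots,\mu_r\mid\mu_1-1,\dots,\mu_r-1)$. For an odd integer $c>\mu_1$ we put
\[
\vl(\mu,c):=(c-\lambda_1,\dots,c-\lambda_g).
\]
Colours with no legs are ignored.

\begin{thm}\label{thm:main}
Let $g\geq2$.
\begin{enumerate}
\item For every admissible $\mu$ and every odd $c>\mu_1$, the space $\cP_{g,\vl}/\cN_{g,\vl}$ with $\vl=\vl(\mu,c)$ is non-zero.
\item For every 3-edge-connected trivalent graph $\Gamma$ of loop order $g$ there is an admissible $\mu$ with the following property. For every odd $c>\mu_1$, some diagram with skeleton $\Gamma$ is non-zero in $\cP_{g,\vl}/\cN_{g,\vl}$, where $\vl=\vl(\mu,c)$.
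\end{enumerate}
\end{thm}

These diagrams have $cg-6(g-1)$ legs, which is odd exactly when $g$ is odd. For $g=3$ and $c=5$ one finds the tetrahedron with one leg of each of three colours. This is the familiar class of Kontsevich's even graph complex in another form. Three colours are enough once more, at seven loops.

\begin{cor}\label{cor:three}
There is a Jacobi diagram with $7$ loops and $13$ commuting legs, of only three colours, that is non-zero. More precisely, $\cP_{7,(7,3,3)}/\cN_{7,(7,3,3)}\neq0$.
\end{cor}

We know of no earlier odd example with three commuting colours and more than three loops. The result falls short of the conjecture, which concerns one colour. We check in Subsection \ref{ss:colours} that our weight systems give no odd example with fewer than three colours.

The construction starts from the exterior product of the squares of the edge classes in $H^1(\Gamma)$. The identity that makes this product satisfy IHX is the Mandelstam relation. The use of this relation, through second order operators, to produce Jacobi identities is known from colour-kinematics duality, see e.g.\ \cite{Rei,BSJ}. The squares of the edges themselves are the rays of the cones in the tropical Torelli map, cf.\ \cite{CaV}. The main step here is Proposition \ref{prop:span}, which shows that every irreducible component of the product is non-zero on some graph.

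\subsection{Structure of the paper}
Section \ref{s:jd} recalls Jacobi diagrams and their weight systems. In Section \ref{s:prod} we introduce the exterior product of the edges, and in Section \ref{s:span} we determine the span of its values. Section \ref{s:ws} turns the product into weight systems and contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:three}.

\section{Jacobi diagrams}\label{s:jd}

All vector spaces and (co)homology groups are over $\Q$, unless other coefficients are shown.

\subsection{Graphs}

Graphs are finite and connected, and may have loops and multiple edges. The \emph{loop order} of $\Gamma$ is $g=\dim H^1(\Gamma)$. A trivalent graph of loop order $g\geq2$ has $3g-3$ edges. A graph is \emph{3-edge-connected} if it stays connected after the removal of any two or fewer edges.

For a directed edge $e$ let $k_e\in H^1(\Gamma)$ be the class that measures the flow of a cycle through $e$. Reversing $e$ changes the sign of $k_e$. The classes $k_e$ span $H^1(\Gamma)$, and at every vertex the classes of the outgoing half-edges add up to zero.

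\subsection{Orientations and the IHX relation}

\begin{defi}
An \emph{orientation} of a graph $\Gamma$ of loop order $g$ is an ordering of its edges together with a generator $\omega$ of $\Lambda^gH^1(\Gamma;\Z)$. Transposing two edges reverses the orientation, and so does replacing $\omega$ by $-\omega$.
\end{defi}

Let $\Gamma_0$ be an oriented graph with one 4-valent vertex and all other vertices trivalent. Splitting the 4-valent vertex in the three possible ways gives trivalent graphs $\Gamma_1,\Gamma_2,\Gamma_3$. Collapsing the new edge identifies each $H^1(\Gamma_i)$ with $H^1(\Gamma_0)$. We orient $\Gamma_i$ by keeping $\omega$ and putting the new edge last.

We use the following standard translation \cite{Kont,CV}. For a trivalent graph, an orientation is the same as a cyclic order at every vertex, up to an even number of reversals. The AS relation then says that reversing the orientation changes the sign, and the IHX relation reads
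\[
\Gamma_1+\Gamma_2+\Gamma_3=0 .
\]

\subsection{Coloured legs}

\begin{defi}
For $\vl=(\ell_1,\dots,\ell_d)$ let $\cP_{g,\vl}$ be the space spanned by connected Jacobi diagrams of loop order $g$ with $\ell_i$ legs of colour $i$, modulo AS, IHX and the relation that interchanges two adjacent legs.
\end{defi}

It is enough to use diagrams obtained by attaching legs to the edges of a trivalent graph. This graph is called the \emph{skeleton}. A leg on the edge $e$ stands for the class $k_e$, so the legs of a diagram with skeleton $\Gamma$ give a monomial in
\[
S^{\ell_1}H^1(\Gamma)\otimes\dots\otimes S^{\ell_d}H^1(\Gamma).
\]
Kuperberg \cite[Section 3.1]{Kup2} shows that $\cP_{g,\vl}$ is the space of oriented trivalent graphs with coefficients in this tensor product, modulo AS and IHX. We need the dual statement.

\begin{prop}[\cite{Kup2}]\label{prop:dual}
A linear functional on $\cP_{g,\vl}$ is the same as a family of polynomial functions
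\[
w_\Gamma(x_1,\dots,x_d),\qquad x_i\in H^1(\Gamma),
\]
one for each oriented trivalent graph $\Gamma$ of loop order $g$, such that
\begin{enumerate}
\item $w_\Gamma$ is homogeneous of degree $\ell_i$ in $x_i$;
\item the family is compatible with isomorphisms of graphs, and $w_\Gamma$ changes sign with the orientation;
\item $w_{\Gamma_1}+w_{\Gamma_2}+w_{\Gamma_3}=0$ for every IHX triple.
\end{enumerate}
The functional vanishes on all diagrams with skeleton $\Gamma$ if and only if $w_\Gamma=0$.
\end{prop}

Such a family is called a \emph{weight system}.

\subsection{Changing the parity}

For an oriented graph define the polynomial $\det(x_1,\dots,x_g)$ by
\[
x_1\wedge\dots\wedge x_g=\det(x_1,\dots,x_g)\,\omega .
\]
It changes sign with $\omega$, does not depend on the order of the edges, and is the same for the three graphs of an IHX triple. On $g$ edge classes its value is $\pm1$ if the remaining edges form a spanning tree, and $0$ otherwise.

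So a function that is alternating in the edges and independent of $\omega$ acquires the signs required in Proposition \ref{prop:dual} when it is multiplied by an odd power of $\det$. That the two parities of graph complexes differ by this determinant goes back to \cite{Kont}, see also \cite{CV}.

\section{The exterior product of the edges}\label{s:prod}

\subsection{The construction}

The square $k_e^2\in S^2H^1(\Gamma)$ does not depend on the direction of $e$.

\begin{defi}
For a trivalent graph $\Gamma$ with ordered edges $e_1,\dots,e_{3g-3}$ let
\[
\Phi(\Gamma):=k_{e_1}^2\wedge\dots\wedge k_{e_{3g-3}}^2\ \in\ \Lambda^{3g-3}S^2H^1(\Gamma).
\]
\end{defi}

\begin{prop}\label{prop:ihx}
For every IHX triple, $\Phi(\Gamma_1)+\Phi(\Gamma_2)+\Phi(\Gamma_3)=0$.
\end{prop}
\begin{proof}
Let $k_1,\dots,k_4\in H^1(\Gamma_0)$ be the classes of the half-edges leaving the 4-valent vertex. Up to sign, the new edges of the three graphs have the classes $k_1+k_2$, $k_1+k_3$ and $k_1+k_4$. The old edges keep their classes. Since $k_1+k_2+k_3+k_4=0$, we have
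\[
(k_1+k_2)^2+(k_1+k_3)^2+(k_1+k_4)^2=k_1^2+k_2^2+k_3^2+k_4^2 .
\]
The sum in the statement is therefore
\[
\Bigl(\bigwedge_{e\in E(\Gamma_0)}k_e^2\Bigr)\wedge\bigl(k_1^2+k_2^2+k_3^2+k_4^2\bigr).
\]
Each $k_i^2$ already occurs in the first factor, so this is zero.
\end{proof}

\subsection{The support}

\begin{prop}\label{prop:supp}
We have $\Phi(\Gamma)\neq0$ if and only if $\Gamma$ is 3-edge-connected.
\end{prop}
\begin{proof}
A bridge $e$ has $k_e=0$, and the two edges of a minimal 2-edge cut have $k_e=\pm k_f$. In both cases $\Phi(\Gamma)=0$.

Let $\Gamma$ be 3-edge-connected and let $e$ be an edge. By Menger's theorem, the ends of $e$ are joined by two edge-disjoint paths that avoid $e$. Closing them up with $e$ gives cycles $\gamma,\gamma'$ whose only common edge is $e$. The linear functional on $S^2H^1(\Gamma)$ with $k^2\mapsto k(\gamma)k(\gamma')$ is non-zero on $k_e^2$ and zero on the squares of all other edges. Hence the squares are linearly independent.
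\end{proof}

\section{The span of the values}\label{s:span}

Let $V$ be a vector space of dimension $g\geq2$. A \emph{marking} of a graph $\Gamma$ is a linear isomorphism $H^1(\Gamma)\to V$. Let
\[
M(V)\subset\Lambda^{3g-3}S^2V
\]
be spanned by the images of $\Phi(\Gamma)$, for all trivalent graphs of loop order $g$ and all markings. This subspace is stable under $\GL(V)$.

\begin{prop}\label{prop:span}
$M(V)=\Lambda^{3g-3}S^2V$.
\end{prop}

The proof is by induction on $g$ and takes the rest of the section.

\subsection{Adding an edge}

\begin{lemma}\label{lem:edge}
Let $g\geq3$ and $V=V'\oplus\Q z$. Then
\[
z^2\wedge zy\wedge zy'\wedge\theta\in M(V)\qquad\text{for all }y,y'\in V'\text{ and }\theta\in M(V').
\]
\end{lemma}
\begin{proof}
Take a trivalent graph $\Gamma'$ marked by $V'$, and write $k'_f\in V'$ for its edge classes. Choose two different edges $a$ and $b$. Subdivide them into $a_1,a_2$ and $b_1,b_2$, and join the two new vertices by an edge $e$. Call the new graph $\Gamma$.

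The restriction $H^1(\Gamma)\to H^1(\Gamma')$ is onto, and its kernel is spanned by $k_e$. So $\Gamma$ has a marking by $V$ with $k_e=z$ that induces the given marking on $V/\Q z\cong V'$. Identify $a$ with $a_1$ and $b$ with $b_1$. Then every edge $f$ of $\Gamma'$ has in $\Gamma$ a class of the form $k_f=k'_f+c_fz$ with $c_f\in\Q$.

Direct $a_1$ and $a_2$ along $a$. The relation at the new vertex on $a$ gives $k_{a_2}=k_{a_1}\pm z$. Hence
\[
k_{a_2}^2\equiv\pm2zk'_a\qquad\text{modulo the span of }k_{a_1}^2\text{ and }z^2,
\]
and the same holds for $b$. It follows that
\[
\Phi(\Gamma)=\pm4\,z^2\wedge zk'_a\wedge zk'_b\wedge\bigwedge_{f\in E(\Gamma')}(k'_f+c_fz)^2 .
\]
The subspace $M(V)$ is stable under rescaling $z$, so it contains each component of $\Phi(\Gamma)$ that is homogeneous in $z$. The component of degree four is
\[
\pm4\,z^2\wedge zk'_a\wedge zk'_b\wedge\Phi(\Gamma').
\]
For fixed $\Gamma'$ the elements $k'_a\wedge k'_b$ span $\Lambda^2V'$. Letting $\Gamma'$ and its marking vary proves the lemma.
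\end{proof}

\subsection{Shifted diagrams}

For admissible $\mu$ let
\[
D_\mu:=\{(i,j)\mid 1\leq i\leq r,\ \ i\leq j\leq i+\mu_i-1\}.
\]
This set has $3g-3$ elements. The row ends $i+\mu_i-1$ do not increase with $i$, and are at most $g$. For a basis $u=(u_1,\dots,u_g)$ of $V^*$ put
\[
m_\mu(u):=\bigwedge_{(i,j)\in D_\mu}u_iu_j\ \in\ \Lambda^{3g-3}S^2V^*,
\]
with the factors in lexicographic order. The variable $u_i$ occurs in it exactly $\lambda_i$ times, where $\lambda=\lambda(\mu)$.

We use the following classical fact, see \cite[Section 4.4]{Howe}. As a $\GL(V)$-module,
\begin{equation}\label{eq:dec}
\Lambda^{3g-3}S^2V^*=\bigoplus_{\mu\text{ admissible}}S_{\lambda(\mu)}(V^*),
\end{equation}
and $m_\mu(u)$ is a highest weight vector of the summand $S_{\lambda(\mu)}(V^*)$. The summands are irreducible and pairwise non-isomorphic. So every non-zero submodule contains some $m_\mu(u)$.

\begin{lemma}\label{lem:pair}
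Let $g\geq4$, let $v_1,\dots,v_g$ be the basis of $V$ dual to $u$, and put
\[
V':=\langle v_1,\dots,v_{g-1}\rangle,\qquad z:=v_1+v_g .
\]
For every admissible $\mu$ there is $\theta\in\Lambda^{3g-6}S^2V'$ such that $m_\mu(u)$ pairs non-trivially with $z^2\wedge zv_2\wedge zv_3\wedge\theta$.
\end{lemma}
\begin{proof}
Let $L\subset S^2V^*$ be spanned by the $u_iu_j$ with $(i,j)\in D_\mu$. We regard its elements as symmetric bilinear forms $B$ on $V$, and elements of $S^2V$ as functionals on $L$. We have to extend the three functionals
\[
f_1(B)=B(z,z),\qquad f_2(B)=2B(z,v_2),\qquad f_3(B)=2B(z,v_3)
\]
to a basis of $L^*$ by means of elements of $S^2V'$.

Since $\mu_1\geq3$, the space $L$ contains $u_1^2$, $u_1u_2$ and $u_1u_3$. For $i,j\in\{1,2,3\}$ we have $f_j(u_1u_i)=\delta_{ij}$. So $f_1,f_2,f_3$ are independent on $L$.

Let $K\subset L$ consist of the forms that vanish on $V'$. It is spanned by the $u_iu_g$ with $(i,g)\in D_\mu$. If this happened for some $i\geq4$, the first four rows of $D_\mu$ would all end in column $g$. They would then have $4g-6>3g-3$ elements, which is impossible. Hence $K\subset\langle u_1u_g,u_2u_g,u_3u_g\rangle$. For $i,j\in\{1,2,3\}$ we have $f_j(u_iu_g)=\delta_{ij}$. So no non-zero element of $K$ is killed by all three functionals.

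Therefore $f_1,f_2,f_3$ and the image of $S^2V'$ together span $L^*$. We can choose $3g-6$ elements of $S^2V'$ that complete $f_1,f_2,f_3$ to a basis, and we let $\theta$ be their exterior product.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{prop:span}]
For $g=2$ and $g=3$ the space $\Lambda^{3g-3}S^2V$ is one-dimensional. By Proposition \ref{prop:supp} it is spanned by the value of $\Phi$ on the theta graph and on the tetrahedron, respectively.

Let $g\geq4$, and suppose that $M(V)$ is a proper subspace. Its annihilator is then a non-zero submodule of \eqref{eq:dec}, so it contains some $m_\mu(u)$. Take $V'$, $z$ and $\theta$ from Lemma \ref{lem:pair}. By induction $\theta\in M(V')$, and Lemma \ref{lem:edge} gives $z^2\wedge zv_2\wedge zv_3\wedge\theta\in M(V)$. But $m_\mu(u)$ does not annihilate this element, a contradiction.
\end{proof}

\section{The construction of the weight systems}\label{s:ws}

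\subsection{The polynomials}

Fix an admissible $\mu$ and an odd $c>\mu_1$, and let $\lambda=\lambda(\mu)$. Let $\Gamma$ be an oriented trivalent graph of loop order $g$. For a basis $x=(x_1,\dots,x_g)$ of $H^1(\Gamma)$ let $u=(u_1,\dots,u_g)$ be the dual basis of $H_1(\Gamma)$. We define
\begin{equation}\label{eq:w}
w^{\mu,c}_\Gamma(x):=\det(x_1,\dots,x_g)^c\cdot\det\bigl(k_e(u_i)\,k_e(u_j)\bigr)_{e\in E(\Gamma),\ (i,j)\in D_\mu}.
\end{equation}
The second determinant has size $3g-3$. It is the pairing $\langle\Phi(\Gamma),m_\mu(u)\rangle$.

\begin{prop}\label{prop:ws}
Formula \eqref{eq:w} extends to a polynomial function on $H^1(\Gamma)^g$. These polynomials form a weight system on $\cP_{g,\vl}$, where $\vl=\vl(\mu,c)$, and it vanishes on $\cN_{g,\vl}$.
\end{prop}
\begin{proof}
Put $V=H^1(\Gamma)$. Fix a basis $b$ of $V$ with dual basis $b^*$, and write $x=Ab$ with $A\in\GL(V)$. Then $m_\mu(u)=A\cdot m_\mu(b^*)$. So \eqref{eq:w}, as a function of $A$, is a matrix coefficient of the irreducible representation
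\[
S_\lambda(V^*)\otimes(\Lambda^gV)^{\otimes c}.
\]
Its highest weight is $(c-\lambda_g,\dots,c-\lambda_1)$. All entries are non-negative, because $\lambda_1=\mu_1+1\leq c$. Hence the representation is polynomial, and $w^{\mu,c}_\Gamma$ is a polynomial in $x$.

We check the conditions of Proposition \ref{prop:dual}. Multiplying $x_i$ by $t$ multiplies $u_i$ by $t^{-1}$, and so multiplies \eqref{eq:w} by $t^{c-\lambda_i}$. This is condition (1).

The formula is compatible with isomorphisms. Transposing two edges changes the sign of the second determinant. Replacing $\omega$ by $-\omega$ changes the sign of the first factor, since $c$ is odd. This is condition (2).

In an IHX triple the first factor and the basis $u$ are the same for all three graphs. So condition (3) follows from Proposition \ref{prop:ihx}.

Finally, if $\Gamma$ is not 3-edge-connected, then $w^{\mu,c}_\Gamma=0$ by Proposition \ref{prop:supp}.
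\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ws}, $w^{\mu,c}$ is a functional on $\cP_{g,\vl}/\cN_{g,\vl}$. It remains to see where it is non-zero.

For (1), fix a space $V$ of dimension $g$ and a basis $u$ of $V^*$. By Proposition \ref{prop:span} there is a marked graph $\Gamma$ with $\langle\Phi(\Gamma),m_\mu(u)\rangle\neq0$. The basis dual to $u$ corresponds under the marking to a basis $x$ of $H^1(\Gamma)$, and $w^{\mu,c}_\Gamma(x)\neq0$.

For (2), we have $\Phi(\Gamma)\neq0$ by Proposition \ref{prop:supp}. So $\Phi(\Gamma)$ pairs non-trivially with some summand $S_{\lambda(\mu)}(H_1(\Gamma))$ of \eqref{eq:dec}. That summand is irreducible, so it is spanned by the vectors $m_\mu(u)$, where $u$ runs over the bases of $H_1(\Gamma)$. Hence $w^{\mu,c}_\Gamma\neq0$ for every odd $c>\mu_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
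The sequence $\mu=(6,5,4,3)$ has sum $18$ and is admissible for $g=7$. It gives $\lambda=(7,7,7,7,4,4,0)$. With $c=7$ we get $\vl(\mu,c)=(0,0,0,0,3,3,7)$, and Theorem \ref{thm:main}(1) applies.
\end{proof}

\begin{rem}
A complex semisimple Lie algebra with an invariant form also gives weight systems on $\cP_{g,\vl}$, by labelling the colours with elements of a Cartan subalgebra. These vanish on odd diagrams, because the Chevalley involution preserves the form and acts as $-1$ on the Cartan subalgebra. So for odd $g$, no $w^{\mu,c}$ is a linear combination of them.
\end{rem}

\subsection{The number of colours}\label{ss:colours}

\begin{prop}
Let $g$ be odd, and suppose that $\vl(\mu,c)$ has at most three non-zero entries. Then either $g=3$ and $\vl=(a,a,a)$ with $a$ odd, or $g=7$ and the non-zero entries are $3,3,7$.
\end{prop}
\begin{proof}
For $g=3$ the only admissible sequence is $(3,2,1)$. It gives $\lambda=(4,4,4)$ and $a=c-4$.

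Let $g\geq5$. Then $\lambda_1=\dots=\lambda_{g-3}=c$. In particular $c=\mu_1+1\leq g+1$, and so $c\leq g$ by parity. The partition $\lambda$ has exactly $\mu_1=c-1$ non-zero rows, so $c-1\geq g-3$. This leaves $c=g-2$ and $c=g$.

If $c=g-2$, then $\lambda$ is a rectangle and $(g-2)(g-3)=6(g-1)$. This equation has no integer solution. If $c=g$, then $g(g-3)\leq6(g-1)\leq g(g-1)$, which forces $g=7$. In that case $\lambda_1=\dots=\lambda_4=7$ gives $\mu=(6,5,4,3)$.
\end{proof}

So the weight systems \eqref{eq:w} detect no odd diagram with one or two colours, and this paper leaves both cases open.

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

\bibitem{BSJ} M. Ben-Shahar and H. Johansson, \emph{Off-shell color-kinematics duality for Chern--Simons}, J. High Energy Phys. (2022), no.~8, 035.

\bibitem{CaV} L. Caporaso and F. Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. 153 (2010), 129--171.

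\bibitem{CV} J. Conant and K. Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003), 1167--1224.

\bibitem{DK} S. V. Duzhin and M. V. Karev, \emph{Detecting the orientation of long links by finite type invariants}, arXiv:math/0507015.

\bibitem{Howe} R. Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur Lectures (1992), Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem{Kont} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{Kup1} G. Kuperberg, \emph{Detecting knot invertibility}, J. Knot Theory Ramifications 5 (1996), 173--181.

\bibitem{Kup2} G. Kuperberg, \emph{Odd Vassiliev invariants vanish at four loops}, arXiv:2608.11334.

\bibitem{MO} D. Moskovich and T. Ohtsuki, \emph{Vanishing of 3-loop Jacobi diagrams of odd degree}, J. Combin. Theory Ser. A 114 (2007), 919--930.

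\bibitem{Rei} M. Reiterer, \emph{A homotopy BV algebra for Yang--Mills and color-kinematics}, arXiv:1912.03110.

\end{thebibliography}

\end{document}
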